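\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

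\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\title[Torsion pairs and Schofield induction]{Torsion pairs and Schofield induction for arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-simple brick over a finite dimensional algebra is filtered by two smaller Hom-orthogonal bricks. This is an analogue, for all bricks and all algebras, of Schofield induction for exceptional modules over hereditary algebras. The resulting pairs detect which torsion pairs cut a given brick, and they generate the forcing order on the lattice of torsion classes. We also show that any two brick chain filtrations of a module are connected by moves of rank two. As a consequence, the existence of infinitely many bricks of one dimension, and the existence of a brick with self-extensions, are detected by pairs of bricks.
\end{abstract}

\maketitle

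\section{Introduction}
\label{sec:introduction}

A torsion pair, in the sense of S.\,Dickson \cite{Dickson}, breaks every module into a torsion part and a torsion-free part. Over a finite dimensional algebra it is determined by the bricks which it contains, that is, by the modules whose endomorphism rings are division rings. Bricks have therefore become the main tool for studying torsion pairs; see for instance \cite{Asai}, \cite{BCZ} and \cite{DIRRT}.

Where torsion pairs have been classified, the answer often involves only two objects at a time. T.\,Holm, P.\,J\o rgensen and M.\,Rubey \cite{HJR} showed that torsion pairs in cluster tubes are governed by the Ptolemy condition, which concerns two crossing arcs. In the same spirit, S.\,Fomin and A.\,Zelevinsky \cite{FZ} recognise cluster algebras of finite type by a condition in rank two. Both results rest on a combinatorial model. The purpose of this paper is to show that much of the torsion theory of an arbitrary module category, where no model is available, is still controlled by pairs of objects.

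Let $A$ be a finite dimensional algebra over a field $K$. Two bricks $X$ and $Y$ are {\em orthogonal} if $\Hom(X,Y)=0=\Hom(Y,X)$. By a theorem of C.\,M.\,Ringel \cite{Ringel76}, the modules filtered by $X$ and $Y$ then form an abelian subcategory $\Filt(X,Y)$ whose simple objects are $X$ and $Y$.

\begin{Definition}
A {\em decomposition} of a brick $B$ is a pair $(X,Y)$ of orthogonal bricks such that $B\in\Filt(X,Y)$, the brick $X$ is a proper quotient of $B$, and $Y$ is a proper submodule of $B$.
\end{Definition}

Over a hereditary algebra every non-simple exceptional module has a decomposition into exceptional modules. This is the induction principle of A.\,Schofield \cite{Schofield}, see also \cite{Ringel98}. Its proof uses perpendicular categories and needs both rigidity and global dimension one. Our main result produces decompositions without either assumption, and it adapts them to a given torsion pair.

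\begin{Theorem}\label{thm:main}
Let $B$ be a brick over $A$.
\begin{enumerate}
\item[{(a)}] If $B$ is not simple then it has a decomposition.
\item[{(b)}] Let $(\sT,\sF)$ be a torsion pair. Then $B$ lies in neither $\sT$ nor $\sF$ if and only if $B$ has decompositions $(X,Y)$ and $(X',Y')$ with $X\notin\sT$ and $Y'\notin\sF$.
\end{enumerate}
\end{Theorem}

So every brick is reached from the simple modules by finitely many steps, each of which takes place in a category with two simple objects.

The torsion classes form a complete lattice $\tors A$. L.\,Demonet, O.\,Iyama, N.\,Reading, I.\,Reiten and H.\,Thomas \cite{DIRRT} study its quotients through the {\em forcing order} on bricks, which is recalled in Section~\ref{sec:forcing}. For algebras with finitely many torsion classes they describe this order by filtrations with orthogonal bricks, and they show that two bricks suffice if, in addition, all bricks are rigid with endomorphism ring $K$. This is the closest earlier work known to us. We obtain a description by two bricks for every algebra.

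\begin{Theorem}\label{thm:forcing}
A brick $Z$ forces a brick $B$ if and only if there are bricks $Z=B_0,B_1,\ldots,B_r=B$, with $r\ge0$, such that each $B_{i-1}$ is a member of a decomposition of $B_i$.
\end{Theorem}

For modules which are not bricks, Ringel \cite{RingelChain} has introduced {\em brick chain filtrations}; the definition is given in Section~\ref{sec:filtrations}. A module usually has many of them, with different factors and different lengths. The next result plays for these filtrations the role which the Matsumoto--Tits theorem plays for reduced words in a Coxeter group.

\begin{Theorem}\label{thm:moves}
Any two brick chain filtrations of a module are connected by a finite sequence of moves, each of which changes the filtration only inside a category $\Filt(X,Y)$ for two orthogonal bricks $X$ and $Y$.
\end{Theorem}

Finally we obtain a criterion in the manner of Fomin and Zelevinsky.

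\begin{Corollary}\label{cor:families}
The following are equivalent:
\begin{enumerate}
\item[{(i)}] $A$ has infinitely many bricks of the same dimension.
\item[{(ii)}] For some orthogonal bricks $X$ and $Y$, the category $\Filt(X,Y)$ contains infinitely many bricks of the same dimension.
\item[{(iii)}] There is a $K$-linear fully faithful exact functor $\md\Lambda\to\md A$, where $\Lambda$ is a finite dimensional algebra with two simple modules and with infinitely many bricks of the same dimension.
\end{enumerate}
\end{Corollary}

For $K$ algebraically closed, the second brick-Brauer--Thrall conjecture predicts that (i) holds whenever $A$ has infinitely many torsion pairs. K.\,Mousavand and C.\,Paquette \cite{MP} have recently proved it for algebras with a rational vector outside the $\tau$-tilting fan. We do not settle the conjecture; the corollary shows that if it is true, then a pair of bricks always witnesses it. Note also that our results are reductions to rank two. They do not describe the categories $\Filt(X,Y)$ themselves, which can be wild.

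The proofs combine two known ingredients. One is H.\,Enomoto's theorem \cite{Enomoto} that a module has only finitely many torsion submodules. The other is the description of the maximal subclasses of a finitely generated torsion class, due to S.\,Asai \cite{Asai}, to E.\,Barnard, A.\,Carroll and S.\,Zhu \cite{BCZ}, and to Asai and C.\,Pfeifer \cite{AP}. The device of choosing two maximal subclasses and passing to their intersection is familiar from N.\,Reading's treatment of finite polygonal lattices \cite{Reading}.

Section~\ref{sec:torsion} collects these ingredients, with proofs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:decomposition}, Theorem~\ref{thm:forcing} in Section~\ref{sec:forcing} and Theorem~\ref{thm:moves} in Section~\ref{sec:filtrations}. Section~\ref{sec:families} treats families and self-extensions of bricks.

\section{Torsion theory in module categories}
\label{sec:torsion}

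All modules are finite dimensional, and bricks are counted up to isomorphism. For a class $\mathcal C$ of modules we put
$$\mathcal C^{\perp}=\{M \mid \Hom(\mathcal C,M)=0\},\qquad {}^{\perp}\mathcal C=\{M\mid \Hom(M,\mathcal C)=0\}.$$

\begin{Definition}
A {\em torsion pair} in $\md A$ is a pair $(\sT,\sF)$ with $\sF=\sT^{\perp}$ and $\sT={}^{\perp}\sF$.
\end{Definition}

The classes $\sT$ which occur are the {\em torsion classes}, namely those closed under quotients and extensions. Each module $M$ has a unique submodule $t_{\sT}M\in\sT$ with $M/t_{\sT}M\in\sF$. We call a submodule of this form a {\em torsion submodule} of $M$. The smallest torsion class containing $\mathcal C$ is $\gen{\mathcal C}={}^{\perp}(\mathcal C^{\perp})$. In particular,
\begin{equation}\label{eq:map}
0\ne M\in\gen{\mathcal C}\quad\Longrightarrow\quad \Hom(C,M)\neq0 \mbox{ for some } C\in\mathcal C .
\end{equation}
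Meets in $\tors A$ are given by intersecting torsion classes, and joins by intersecting torsion-free classes.

A {\em semibrick} is a set $\cS$ of pairwise orthogonal bricks. The category $\Filt\cS$ of modules filtered by $\cS$ is {\em wide}, that is, closed under kernels, cokernels and extensions, and its simple objects are the members of $\cS$; see \cite{Ringel76}.

\begin{Lemma}[\cite{Enomoto}]\label{lem:finite}
A module $M$ has only finitely many torsion submodules.
\end{Lemma}

\begin{proof}
The submodules of $M$ are the $K$-points of a closed subscheme of a finite union of Grassmannians. The tangent space of this scheme at $N$ is $\Hom(N,M/N)$. It vanishes if $N$ is a torsion submodule, and then $N$ is an isolated point. A scheme of finite type over $K$ has finitely many isolated points.
\end{proof}

The next lemma is contained in \cite{Asai}, \cite{BCZ} and \cite{AP}.

\begin{Lemma}\label{lem:semibrick}
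Let $\cS$ be a semibrick and $\sU=\gen{\cS}$.
\begin{enumerate}
\item[{(a)}] A non-zero map $f:M\to S$ with $M\in\sU$ and $S\in\cS$ is surjective, and its kernel lies in $\sU$.
\item[{(b)}] If $\sU'\subseteq\sU$ is a torsion class and $S\in\cS$ is not in $\sU'$, then $\sU'\subseteq{}^{\perp}S$. Such an $S$ exists whenever $\sU'\ne\sU$.
\item[{(c)}] If $\cS'\subseteq\cS$ and $\sV=\sU\cap{}^{\perp}\cS'$, then $\sU\cap\sV^{\perp}=\Filt\cS'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The image of $f$ lies in $\sU$, so by \eqref{eq:map} it receives a non-zero map from a member of $\cS$. The composite with the inclusion into $S$ is non-zero, hence invertible. So $f$ is surjective.

For the kernel we use induction on $\dim M$. Choose a non-zero map $g:S'\to M$ with $S'\in\cS$, and let $M'\in\sU$ be its image. If $fg\neq0$ then $fg$ is invertible, so $\ker f$ is a direct summand of $M$. If $fg=0$ then $\ker f$ has the submodule $M'$, with quotient $\ker(M/M'\to S)$, and the latter lies in $\sU$ by induction.

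(b) By (a), a non-zero map from a module in $\sU'$ to $S$ would put $S$ in $\sU'$. If $\sU'$ contains all of $\cS$ then $\sU'=\sU$.

(c) The inclusion $\supseteq$ is clear. Let $0\neq M\in\sU\cap\sV^{\perp}$. Then $M\notin\sV$, so there is a non-zero map from $M$ to some $S\in\cS'$. By (a) it is surjective with kernel in $\sU$. The kernel also lies in $\sV^{\perp}$, and induction on $\dim M$ completes the proof.
\end{proof}

Every torsion class generated by one module is of the above form. The construction below is Ringel's iterated endotop \cite{RingelChain}.

\begin{Lemma}\label{lem:top}
For each module $M$ there is a finite semibrick $\cS$ with $\gen{M}=\gen{\cS}$, contained in every wide subcategory which contains $M$.
\end{Lemma}

\begin{proof}
Let $J$ be the radical of $\End(M)$. If $J=0$ then the indecomposable summands of $M$ form the required semibrick. Otherwise $M/JM$ has smaller dimension than $M$. It is the cokernel of a map $M^r\to M$, so it lies in every wide subcategory containing $M$. Each $J^iM/J^{i+1}M$ is a sum of images of $M/JM$, so $\gen{M/JM}=\gen{M}$. Now use induction.
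\end{proof}

\section{Decompositions of bricks}
\label{sec:decomposition}

The following proposition is the central step of the paper.

\begin{Proposition}\label{prop:key}
Let $(\sT,\sF)$ be a torsion pair and let $B$ be a brick which lies in neither $\sT$ nor $\sF$. Then $B$ has a decomposition $(X,Y)$ with $Y\notin\sF$.
\end{Proposition}

\begin{proof}
Let $\cP$ be the set of torsion submodules $N$ of $B$ such that $0\ne N\ne B$ and $N\in\gen{B,\sT}$. It contains $t_{\sT}B$, and it is finite by Lemma~\ref{lem:finite}. We may therefore choose $N\in\cP$ for which the torsion class
$$\sU=\gen{B\oplus N}\subseteq\gen{B,\sT}$$
is minimal under inclusion. By Lemma~\ref{lem:top} we have $\sU=\gen{\cS}$ for a semibrick $\cS$.

(1) We first find $X$ and $Y$ in $\cS$. The inclusion $N\to B$ is non-zero and not surjective. Hence $N\notin\gen{B}$, by Lemma~\ref{lem:semibrick}(a) for the semibrick $\{B\}$. Also $B\notin\gen{N}$, because $\Hom(N,B/N)=0$ whereas $\Hom(B,B/N)\neq0$. So $\gen{B}$ and $\gen{N}$ are proper subclasses of $\sU$, and Lemma~\ref{lem:semibrick}(b) provides $X,Y\in\cS$ with
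$$\Hom(B,Y)=0\qquad\mbox{and}\qquad\Hom(N,X)=0.$$
Since $X\in\gen{B\oplus N}$, we get $\Hom(B,X)\neq0$ from \eqref{eq:map}. In particular $X\not\cong Y$, so $X$ and $Y$ are orthogonal.

(2) Next we show that $B\in\Filt(X,Y)$. Put $\sV=\sU\cap{}^{\perp}X\cap{}^{\perp}Y$ and $N'=t_{\sV}B$. We have $N'\neq B$ because $\Hom(B,X)\neq0$. Suppose that $N'\ne0$. Then $N'\in\cP$, since $N'\in\sU$. Both $B$ and $N'$ lie in $\sU\cap{}^{\perp}Y$, so
$$\gen{B\oplus N'}\subseteq\sU\cap{}^{\perp}Y\subsetneq\sU,$$
contrary to the choice of $N$. Thus $N'=0$. This means that $B\in\sU\cap\sV^{\perp}$, which equals $\Filt(X,Y)$ by Lemma~\ref{lem:semibrick}(c).

(3) A non-zero map $B\to X$ is surjective by Lemma~\ref{lem:semibrick}(a), and it vanishes on $N$. So $X$ is a proper quotient of $B$. In the category $\Filt(X,Y)$ the object $B$ has a simple subobject. This cannot be $X$, since $B\to X\to B$ would be a non-zero endomorphism vanishing on $N$. Hence $Y$ is a submodule of $B$, and it is proper as $\Hom(B,Y)=0$.

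Finally, $Y\in\gen{B,\sT}$ and $\Hom(B,Y)=0$. By \eqref{eq:map} some module in $\sT$ maps non-trivially to $Y$, that is, $Y\notin\sF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(b) Suppose that $B$ lies in neither $\sT$ nor $\sF$. Proposition~\ref{prop:key} gives $(X',Y')$. The duality $\Hom_K(-,K)$ interchanges the two halves of a torsion pair and the two members of a decomposition, so the proposition for $A^{\mathrm{op}}$ gives $(X,Y)$. The converse holds because $\sT$ is closed under quotients and $\sF$ under submodules.

(a) Let $S$ be a simple submodule of $B$ and put $\sT=\gen{S}=\Filt\{S\}$. Clearly $B\notin\sT^{\perp}$. If $B$ were in $\sT$ then $S$ would also be a quotient of $B$, and $B\to S\to B$ would be neither zero nor invertible. So (b) applies.
\end{proof}

\begin{Definition}
A set $\cK$ of bricks is {\em closed} if it contains both members of every decomposition of every $B\in\cK$.
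\end{Definition}

Repeated use of the theorem shows that the restriction of a torsion pair to a closed set is again determined by either of its halves.

\begin{Corollary}\label{cor:witness}
Let $\cK$ be closed, let $B\in\cK$ and let $(\sT,\sF)$ be a torsion pair. If $B\notin\sF$ then $B$ has a submodule in $\sT\cap\cK$. If $B\notin\sT$ then $B$ has a quotient in $\sF\cap\cK$. Consequently,
$$\sF\cap\cK=(\sT\cap\cK)^{\perp}\cap\cK\qquad\mbox{and}\qquad \sT\cap\cK={}^{\perp}(\sF\cap\cK)\cap\cK .$$
\end{Corollary}

\begin{proof}
Let $B\notin\sF$. If $B\in\sT$ we take $B$ itself. Otherwise Proposition~\ref{prop:key} gives a proper submodule $Y\in\cK$ with $Y\notin\sF$, and we conclude by induction on the dimension. The second statement is dual, and the two together give the equalities.
\end{proof}

\begin{Example}
Consider a tube of rank $n$, with the coordinates used in \cite{HJR}. Its bricks are the objects $[(i,j)]$ of level $j-i-1\le n$, and we may regard them as modules over a cyclic Nakayama algebra. Such a brick is uniserial and has no repeated composition factor. Its decompositions are therefore obtained by cutting the composition series at one place, and their members are $[(i,k+1)]$ and $[(k,j)]$ for $i<k<j-1$. The smallest closed set containing $[(i,j)]$ is its wing.
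\end{Example}

\section{The forcing order}
\label{sec:forcing}

We recall the relevant notions from \cite{DIRRT}. Let $\pi:\tors A\to L$ be a homomorphism of complete lattices. It {\em contracts} the brick $B$ if it identifies $\gen{B}$ with $\gen{B}\cap{}^{\perp}B$, or equivalently if
$$\pi(\gen{B})\le\pi({}^{\perp}B).$$
A brick $Z$ {\em forces} $B$ if every such $\pi$ which contracts $Z$ also contracts $B$.

\begin{Proposition}\label{prop:closed}
A set $\cK$ of bricks is closed if and only if it is the set of bricks which are not contracted by some homomorphism of complete lattices $\pi:\tors A\to L$.
\end{Proposition}

\begin{proof}
Let $\pi$ be given and let $(X,Y)$ be a decomposition of $B$. We have to show that $\pi$ contracts $B$ if it contracts $X$ or $Y$. Since $B\in\Filt(X,Y)$,
$$\pi(\gen{B})\le\pi(\gen{X})\vee\pi(\gen{Y})\qquad\mbox{and}\qquad \pi({}^{\perp}X)\wedge\pi({}^{\perp}Y)\le\pi({}^{\perp}B).$$
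Moreover $\Hom(X,B)=0=\Hom(B,Y)$, since $X$ is a proper quotient and $Y$ a proper submodule of the brick $B$.

Suppose that $X$ is contracted. As $\gen{Y}\subseteq{}^{\perp}X$, the first inequality gives $\pi(\gen{B})\le\pi({}^{\perp}X)$. We also have $\gen{B}\subseteq{}^{\perp}Y$, so the second gives $\pi(\gen{B})\le\pi({}^{\perp}B)$.

Suppose that $Y$ is contracted. As $\gen{Y}\subseteq{}^{\perp}X$, the second inequality gives $\pi(\gen{Y})\le\pi({}^{\perp}B)$. We also have $\gen{X}\subseteq{}^{\perp}B$, so the first gives $\pi(\gen{B})\le\pi({}^{\perp}B)$.

Conversely, let $\cK$ be closed. Let $L$ consist of the pairs $(\mathcal X,\mathcal Y)$ of subsets of $\cK$ with $\mathcal Y=\mathcal X^{\perp}\cap\cK$ and $\mathcal X={}^{\perp}\mathcal Y\cap\cK$, ordered by inclusion of first entries. As for any Galois connection, $L$ is a complete lattice in which meets are found by intersecting first entries and joins by intersecting second entries. By Corollary~\ref{cor:witness},
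$$\pi(\sT)=(\sT\cap\cK,\ \sT^{\perp}\cap\cK)$$
lies in $L$, and it is then clear that $\pi$ preserves all meets and joins.

A brick $Z$ is not contracted by $\pi$ precisely if there is some $C\in\cK\cap\gen{Z}$ with $C\notin{}^{\perp}Z$. If $Z\in\cK$ we can take $C=Z$. Conversely, suppose that such a $C$ exists. By Corollary~\ref{cor:witness} for the torsion class ${}^{\perp}Z$, it has a quotient $C'\in\cK$ which lies in $({}^{\perp}Z)^{\perp}$. Then $C'\in\gen{Z}$ and $C'\notin{}^{\perp}Z$. So there are non-zero maps $C'\to Z$ and $Z\to C'$, and the first is surjective by Lemma~\ref{lem:semibrick}(a). Their composite is a non-zero endomorphism of the brick $C'$. Hence $Z\cong C'$ belongs to $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
By Proposition~\ref{prop:closed}, the brick $Z$ forces $B$ if and only if it lies in every closed set containing $B$. The smallest such set consists of the bricks which are reached from $B$ by repeatedly passing to a member of a decomposition.
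\end{proof}

\section{Brick chain filtrations}
\label{sec:filtrations}

\begin{Definition}[\cite{RingelChain}]
A {\em brick chain filtration} of $M$ is a chain of submodules
$$0=M_0\subsetneq M_1\subsetneq\cdots\subsetneq M_r=M$$
together with bricks $B_1,\ldots,B_r$ such that $M_i/M_{i-1}\in\Filt\{B_i\}$ and $\Hom(B_i,B_j)=0$ for $i<j$.
\end{Definition}

The moves in Theorem~\ref{thm:moves} are the following.

\begin{Definition}
Two brick chain filtrations of $M$ differ by a {\em rank two move} if they have common terms $M'\subseteq M''$ such that they agree below $M'$ and above $M''$, and if there are orthogonal bricks $X$ and $Y$ such that the bricks of both filtrations between $M'$ and $M''$ all lie in $\Filt(X,Y)$.
\end{Definition}

We need Ringel's existence theorem in the following form.

\begin{Lemma}\label{lem:existence}
A module $N$ in a wide subcategory $\sW$ has a brick chain filtration whose terms lie in $\gen{N}$ and whose bricks lie in $\sW$.
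\end{Lemma}

\begin{proof}
Let $N\ne0$. By Lemma~\ref{lem:top} we can write $\gen{N}=\gen{\cS}$ with $\cS\subseteq\sW$. Pick $S\in\cS$ and put $\sV=\gen{N}\cap{}^{\perp}S$ and $N'=t_{\sV}N$. Then $N'\neq N$ by \eqref{eq:map}, and $N/N'\in\Filt\{S\}$ by Lemma~\ref{lem:semibrick}(c). Hence $N'\in\sW$. By induction $N'$ has a filtration of the required kind. Its terms, and hence its bricks, lie in $\gen{N'}\subseteq\sV$, so we may append $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
Fix a module $M$ and let $\cP$ be its finite set of torsion submodules. For a torsion class $\sU$, call a brick chain filtration of $t_{\sU}M$ a {\em $\sU$-filtration} if all its terms lie in $\sU$. Its bricks then lie in $\sU$ as well. Its terms belong to $\cP$, since $M_i$ is the torsion submodule of $M$ for the class $\gen{B_1,\ldots,B_i}\subseteq\sU$.

We show by induction on $|\cP\cap\sU|$ that any two $\sU$-filtrations are connected by rank two moves through $\sU$-filtrations. The theorem is the case $\sU=\md A$.

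There is nothing to prove if $t_{\sU}M=0$. Replacing $\sU$ by $\gen{\cP\cap\sU}$ changes neither $\cP\cap\sU$, nor $t_{\sU}M$, nor the set of $\sU$-filtrations. So we may assume that $\sU=\gen{\cP\cap\sU}$, and then $\sU=\gen{\cS}$ for a semibrick $\cS$ by Lemma~\ref{lem:top}.

(1) For $S\in\cS$ put $\sU_S=\sU\cap{}^{\perp}S$. This is a proper subclass of $\sU$, so $|\cP\cap\sU_S|<|\cP\cap\sU|$. By Lemma~\ref{lem:semibrick}(c) we have $t_{\sU}M/t_{\sU_S}M\in\Filt\{S\}$. Every $\sU_S$-filtration therefore yields a $\sU$-filtration, by appending $t_{\sU}M$ if it is not already the last term. We say that the filtrations obtained in this way have {\em type $S$}. By induction, any two filtrations of type $S$ are connected.

(2) We claim that every $\sU$-filtration has a type. Let $M_1,\ldots,M_r$ be its non-zero terms and $B_1,\ldots,B_r$ its bricks. If $\gen{B_1,\ldots,B_r}\ne\sU$, then Lemma~\ref{lem:semibrick}(b) shows that all terms lie in some $\sU_S$, and the filtration has type $S$.

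Now let $\gen{B_1,\ldots,B_r}=\sU$, and put $\sU'=\gen{B_1,\ldots,B_{r-1}}\subseteq{}^{\perp}B_r$. Choose a non-zero map $S\to B_r$ with $S\in\cS$. Then $S\notin\sU'$, so $\sU'\subseteq\sU_S$. By \eqref{eq:map} there must then be a non-zero map $B_r\to S$, and it is surjective. The composite $B_r\to S\to B_r$ is non-zero, so $B_r\cong S$. Thus $M_{r-1}\in\sU_S$ and $M_r/M_{r-1}\in\sU_S^{\perp}$. It follows that $M_{r-1}=t_{\sU_S}M$, and the filtration has type $S$.

(3) It remains to connect, for distinct $X,Y\in\cS$, one filtration of type $X$ to one of type $Y$. Put $\sV=\sU_X\cap\sU_Y$ and $\sW=\Filt(X,Y)$. Then $\Hom(\sV,\sW)=0$, and $E=t_{\sU}M/t_{\sV}M$ lies in $\sW$ by Lemma~\ref{lem:semibrick}(c). Fix a $\sV$-filtration, which exists by Lemma~\ref{lem:existence}.

The module $t_{\sU_X}M/t_{\sV}M$ lies in $\sU_X$. It also lies in $\sW$, being the kernel of a map from $E$ to a module in $\Filt\{X\}$. By Lemma~\ref{lem:existence} it has a brick chain filtration with terms in $\sU_X$ and bricks in $\sW$. Placing this on top of the fixed $\sV$-filtration gives a $\sU_X$-filtration, and hence a $\sU$-filtration of type $X$. The same construction gives one of type $Y$. The two agree up to $t_{\sV}M$, and all their remaining bricks lie in $\sW$. So they differ by a rank two move.
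\end{proof}

\section{Families and self-extensions of bricks}
\label{sec:families}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Assume (i) and let $d$ be the least dimension in which there are infinitely many bricks. All but finitely many of these are non-simple, and so have a decomposition by Theorem~\ref{thm:main}. The members of these decompositions have dimension less than $d$, so only finitely many pairs occur. One pair $(X,Y)$ therefore occurs infinitely often, which gives (ii).

Assume (ii), with bricks of dimension $d$. The objects of $\Filt(X,Y)$ which have Loewy length at most $d$ in that category form an exact abelian subcategory containing these bricks. It has two simple objects, finite dimensional $\Hom$- and $\Ext^1$-spaces and bounded Loewy length. Such a length category is equivalent to $\md\Lambda$ for a finite dimensional algebra $\Lambda$; see \cite[sec.~8]{Gabriel}. Our bricks have length at most $d$ over $\Lambda$, so infinitely many of them have the same dimension over $\Lambda$. This is (iii).

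Finally, a functor as in (iii) sends non-isomorphic bricks of bounded length to non-isomorphic bricks of bounded dimension, which gives (i).
\end{proof}

A module $M$ is {\em rigid} if $\Ext^1(M,M)=0$. Bricks which are not rigid occur for the quiver with one loop, for the Kronecker quiver and in the tube of rank two. In the following sense there is no other source.

\begin{Corollary}\label{cor:rigid}
Let $K$ be algebraically closed. All bricks over $A$ are rigid if and only if the following conditions hold:
\begin{enumerate}
\item[{(i)}] The simple modules are rigid.
\item[{(ii)}] $\dim\Ext^1(X,Y)\le1$ for all orthogonal bricks $X$ and $Y$.
\item[{(iii)}] For orthogonal bricks $X$ and $Y$, the category $\Filt(X,Y)$ has no uniserial object with composition factors $X,Y,X,Y$, in this order.
\end{enumerate}
In this case every non-simple brick $B$ occurs in an exact sequence $0\to Y\to B\to X\to0$ with orthogonal bricks $X$ and $Y$.
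\end{Corollary}

\begin{proof}
Suppose that all bricks are rigid. Then (i) is clear. For orthogonal $X$ and $Y$, the lines in $\Ext^1(X,Y)$ give pairwise non-isomorphic bricks of one dimension. A rigid module has an open orbit in its module variety, so there are only finitely many rigid modules in each dimension. This proves (ii). By (ii), an object as in (iii) would be a non-split self-extension of the brick with top $X$ and socle $Y$ of length two in $\Filt(X,Y)$. So (iii) holds too.

Conversely, assume (i)--(iii). Let $B$ be a non-simple brick, and suppose by induction that all bricks of smaller dimension are rigid. Choose a decomposition $(X,Y)$ of $B$. By (ii), the Ext-quiver of $\Filt(X,Y)$ is a subquiver of an oriented cycle with two vertices. Hence every indecomposable object of this category is uniserial, has alternating composition factors, and is determined by its top and its length; see \cite[sec.~8]{Gabriel}.

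The object $B$ has top $X$ and socle $Y$. Its quotient of length two is thus isomorphic to its subobject of length two. As $B$ is a brick, it must itself have length two, which proves the last statement.

Now let $0\to B\to E\to B\to0$ be exact. Since $\Hom(E,Y)=0=\Hom(X,E)$, each indecomposable summand of $E$ has top $X$ and socle $Y$, and so has even length. Length four is excluded by (iii). So $E\cong B\oplus B$. Comparing dimensions shows that $\Hom(B,E)\to\End(B)$ is surjective, and the sequence splits.
\end{proof}

\begin{Remark}
By \cite[cor.~E]{MP}, the $\tau$-tilting fan of an algebra whose bricks are all rigid contains every rational vector. So conditions (i)--(iii) are sufficient for this. Whether they force the number of torsion pairs to be finite is a case of the rigid-brick conjecture discussed in \cite{MP}, which we leave open.
\end{Remark}

\end{document}
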